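\documentclass[11pt,letterpaper]{article}
\usepackage{amssymb,amsthm,amsmath,fullpage,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{question}[theorem]{Question}
\newcommand{\E}{\mathbb E}
\newcommand{\pr}{\mathbb P}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\cE}{\mathcal E}
\newcommand{\1}{\mathbf 1}
\newcommand{\e}{\varepsilon}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\Tr}{\operatorname{Tr}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title{{\bf Talagrand's regularization phenomenon for\\ all symmetric hypercontractive semigroups}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\{P_t\}$ be any symmetric Markov semigroup that satisfies a logarithmic Sobolev
inequality with constant $\rho$. We prove that for every probability density $f$ of relative
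entropy $H(f)$, every $t>0$, and every $\alpha\ge e^{14}$,
\[
\mu\Bigl(\sup_{s\ge t}P_sf>\alpha\Bigr)\le \frac{C}{\rho t}\cdot\frac{\sqrt{H(f)}}{\alpha\log\alpha}\,,
\]
where $C$ is universal. When $H(f)=O(\log\alpha)$, this is the bound $1/(\alpha\sqrt{\log\alpha})$
of Talagrand's convolution conjecture. It is obtained without curvature, convexity, or product
structure, and for the maximal function. At a fixed time the same inequality holds for
quantum Markov semigroups, including depolarizing noise on any number of qubits.

The dependence on $f$ is necessary. For $a\ge0$, $a\neq\frac12$, the operator $P_t$ maps $L(\log L)^a$ into
weak $L(\log L)^{a+\min(a,1/2)}$, and this exponent is optimal. At $a=0$, Talagrand's
conclusion fails even for a hypercontractive convolution semigroup on the Cantor group.
\end{abstract}

\section{Introduction}

Let $(\Omega,\mu)$ be a standard probability space. A {\em symmetric Markov semigroup} is a strongly
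continuous semigroup $\{P_t:t\ge0\}$ of self-adjoint, positivity-preserving operators on
$L^2(\mu)$ with $P_t1=1$. Write $\cE$ for its Dirichlet form. The semigroup satisfies the
{\em logarithmic Sobolev inequality} with constant $\rho>0$ if for all real $g\in L^2(\mu)$,
\begin{equation}\label{eq:lsi}
\Ent(g^2):=\int g^2\log\frac{g^2}{\|g\|_2^2}\,d\mu\le\frac2\rho\,\cE(g)\,.
\end{equation}
By Gross's theorem \cite{Gross}, this is the infinitesimal form of hypercontractivity, the property
that $P_t$ contracts $L^p$ into a smaller space $L^q$ for every $p>1$. It holds with $\rho=1$ for the
Ornstein--Uhlenbeck semigroup and for the noise semigroup on $\{-1,1\}^n$. It also holds for
uniformly log-concave measures and their bounded perturbations, for positively curved
manifolds, and for spin systems at high temperature; see \cite{BGL,SZ}.

Hypercontractivity gives no information at $p=1$. Call $f\ge0$ a {\em density} if $\int f\,d\mu=1$.
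Talagrand \cite{T89} conjectured that, on the discrete cube, smoothing a density still
improves on Markov's inequality:
\begin{equation}\label{eq:tal}
\mu(P_tf>\alpha)\le\frac{C(t)}{\alpha\sqrt{\log\alpha}}\qquad\forall\alpha\ge2\,.
\end{equation}
In Gaussian space, Eldan and Lee \cite{EL} proved this up to a factor $\sqrt{\log\log\alpha}$, which
Lehec \cite{Lehec} removed. On the cube, Chen \cite{Chen} proved it up to a power of
$\log\log\alpha$, and Lu, Guo, and Fang \cite{LGF} proved it in full. These arguments use the Gaussian or
product structure of the noise. They leave open how the phenomenon is related to the one
it is meant to extend.

\begin{question}\label{q:main}
How much of \eqref{eq:tal} follows from hypercontractivity alone?
\end{question}

We answer this for symmetric semigroups. Put
\[
H(f):=\int f\log f\,d\mu\,,\qquad P_t^*f:=\sup_{s\ge t}|P_sf|\,,
\]
where the supremum is the essential supremum of the family $\{|P_sf|\}_{s\geq t}$.

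\begin{theorem}\label{thm:main}
There is a universal constant $C$ such that if a symmetric Markov semigroup satisfies
\eqref{eq:lsi}, then for every density $f$, every $t>0$, and every $\alpha\ge e^{14}$,
\begin{equation}\label{eq:main}
\mu(P_t^*f>\alpha)\le\frac{C}{\rho t}\cdot\frac{\sqrt{H(f)}}{\alpha\log\alpha}\,.
\end{equation}
\end{theorem}

Thus \eqref{eq:tal} holds in every such space for all densities with $H(f)=O(\log\alpha)$, and in
particular for all densities bounded by a fixed power of $\alpha$. This range contains the functions
$e^{bx-b^2/2}$ that show \eqref{eq:tal} to be tight in Gaussian space. Moreover, the bound applies to
all times $s\ge t$ at once. To our knowledge, the dimension-free maximal estimate is new
even in Gaussian space and on the cube.

\medskip
\noindent
{\bf Anti-concentration of the information content.}
Following \cite{EL}, let $X$ have law $P_tf\,d\mu$ and set $h(X):=\log P_tf(X)$. For $y\ge16$,
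Theorem~\ref{thm:main} gives
\begin{equation}\label{eq:anti}
\pr\bigl(|h(X)-y|\le1\bigr)\le e^{y+1}\mu\bigl(P_tf>e^{y-2}\bigr)\le\frac{C'}{\rho t}\cdot\frac{\sqrt{H(f)}}{y}\,.
\end{equation}
If the process starts with $H$ units of information and retains a constant fraction of them at time
$1/\rho$, the retained amount must therefore be spread over a range of order at least $\sqrt H$.

\subsection{The endpoint of hypercontractivity}

The scale of spaces between $L^1$ and $L^p$ shows exactly where Talagrand's half power of the
logarithm appears. For $a\ge0$, let $N_a(f):=\int f\log^a(e+f)\,d\mu$.

\begin{theorem}\label{thm:zyg}
Assume \eqref{eq:lsi}, and let $a\ge0$, $a\ne\frac12$. For every density $f$, $t>0$, and $\alpha\ge e^{14}$,
\[
\mu(P_tf>\alpha)\le C_a\Bigl(1+\frac1{\rho t}\Bigr)\frac{N_a(f)}{\alpha\,(\log\alpha)^{a+\min(a,1/2)}}\,,
\]
where $C_a$ depends only on $a$. For $a>\frac12$, one can replace $P_tf$ by $P_t^*f$.
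\end{theorem}

Jensen's and Markov's inequalities give the exponent $a$ for any Markov operator preserving $\mu$.
The gain from hypercontractivity is thus $\min(a,\frac12)$. The next result shows that no more is true.

\begin{theorem}\label{thm:sharp}
\leavevmode
\begin{enumerate}
\item[(i)] Let $L_j\le M_j$ be positive integers with $4M_j<L_{j+1}$. There is a reversible
birth-and-death chain satisfying \eqref{eq:lsi} with a universal constant, together with densities
$f_j\le e^{3M_j}$ and levels $\alpha_j$ with $\log\alpha_j\sim L_j$, such that for all large $j$,
\[
\mu(P_1f_j>\alpha_j)\ge\frac1{500\,\alpha_j}\min\Bigl(1,\frac{\sqrt{M_j}}{L_j}\Bigr)\,.
\]
\item[(ii)] There is a symmetric convolution semigroup on $\{-1,1\}^{\mathbb N}$ satisfying
\eqref{eq:lsi} for which
\[
\limsup_{\alpha\to\infty}\ \sup_{f\text{ a density}}\ \alpha\,\mu(P_1f>\alpha)\ge1/e\,.
\]
\end{enumerate}
\end{theorem}

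By part (i), the factor $\sqrt{H(f)}$ in \eqref{eq:main} is optimal for entropies between $\log\alpha$ and
$\log^2\alpha$, already at a single time. Taking alternately $M_j=L_j$ and $M_j=L_j^2$ produces one
semigroup for which the exponent in Theorem~\ref{thm:zyg} can exceed neither $a+\frac12$ nor $2a$.

Our theorems do not contain the $L^1$ results of \cite{EL,Lehec,LGF}. By part (ii), no theorem that
assumes only \eqref{eq:lsi} can. We also do not know whether the dependence on $f$ can be removed
for the maximal function on the cube, or in Corollary~\ref{cor:qubit} below.

\medskip
\noindent
{\bf Related work.}
The Gaussian problem in fixed dimension was treated by Ball, Barthe, Bednorz, Oleszkiewicz, and
Wolff \cite{BBBOW}. Casarino, Ciatti, and Sj\"ogren \cite{CCS} proved a maximal form of \eqref{eq:tal} for
Ornstein--Uhlenbeck semigroups, with a constant depending on the dimension. Dimension dependence in weak type bounds for
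the supremum over all $t>0$ is studied in \cite{SS,WYZZZ}. Shaposhnikov \cite{Sha} gave martingale proofs of
\eqref{eq:tal} with explicit constants, and Marsh \cite{Marsh} extended it to tensor powers of a finite
chain. Gozlan, Li, Madiman, Roberto, and Samson \cite{GLMRS} studied the problem for several other
semigroups through lower bounds on $\nabla^2\log P_tf$; see also \cite{RZ,BK}.

Our proof draws on three older ideas. Talagrand \cite{T89} saw that hypercontractivity suffices
after averaging over time. Bakry \cite{Bakry} and Liskevich and Perelmuter \cite{LP} showed that $P_z$
contracts $L^p$ in a sector of angle of order $\sqrt{p-1}$. Lemma~\ref{lem:two} is a truncated form of their
computation, and related uses of convex functionals appear in \cite{CD,CM}.
Finally, controlling a supremum by the sub-mean value property is a classical device from the theory of Hardy spaces
\cite{FS}. What is new is their combination: the time-averaged estimate persists along complex rays,
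and subharmonicity then removes the average.

\subsection{Quantum Markov semigroups}

Let $\tau=\frac1d\Tr$ be the normalized trace on $d\times d$ complex matrices. A {\em symmetric quantum Markov
semigroup} is a continuous semigroup of unital completely positive maps that are self-adjoint for
$\langle x,y\rangle=\tau(y^*x)$. Densities, $H$, and $N_a$ are defined with $\tau$ in place of $\int\cdot\,d\mu$.
The proofs of \eqref{eq:tal} cited above follow sample paths, which are not available here.

\begin{theorem}\label{thm:quantum}
Suppose that a symmetric quantum Markov semigroup satisfies \eqref{eq:lsi} for all $g\succeq0$. Then
$\tau\bigl(\1_{(\alpha,\infty)}(P_tf)\bigr)$ obeys the bounds of Theorems~\ref{thm:main} and~\ref{thm:zyg}, with
the same constants.
\end{theorem}

The hypothesis holds with $\rho=1$ for the fermionic Ornstein--Uhlenbeck semigroup \cite{CL}. It also holds with $\rho=1$ for
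all tensor powers of the qubit depolarizing channel
$\mathcal D_t(\sigma)=e^{-t}\sigma+(1-e^{-t})\Tr(\sigma)I/2$. Indeed,
$\|\mathcal D_t^{\otimes n}\|_{2\to1+e^{2t}}\le1$ by \cite{MO}, and one differentiates at $t=0$. Taking
$f=2^n\sigma$ gives the following.

\begin{corollary}\label{cor:qubit}
Let $\sigma$ be a state on $n$ qubits with von Neumann entropy $S(\sigma)$. For $\alpha\ge e^{14}$, the fraction of
eigenvalues of $\mathcal D_t^{\otimes n}(\sigma)$ that exceed $\alpha2^{-n}$ is at most
\[
\frac Ct\cdot\frac{\sqrt{n\log2-S(\sigma)}}{\alpha\log\alpha}\,.
\]
\end{corollary}

In particular, for each $\delta>0$, the quantum analogue of \eqref{eq:tal} holds for {\em every} state at all levels
$\alpha\ge e^{\delta n}$, with a constant depending only on $t$ and $\delta$.

\section{Complex time, energy, and small sets}

We begin with an informal account of the argument. Section~\ref{sec:prelim} fixes notation, and
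Section~\ref{sec:proof} derives Theorems~\ref{thm:main} and~\ref{thm:zyg} from one lemma, which is
proved in Section~\ref{sec:rays}. Theorem~\ref{thm:quantum} is proved in Section~\ref{sec:matrix} and
Theorem~\ref{thm:sharp} in Section~\ref{sec:examples}.

\subsection{Overview and proof sketch}

Take $\rho=t=1$, write $L=\log\alpha$, and suppose that $f\le e^M$. The set $\{P_sf>\alpha\}$ has measure at most
$e^{-L}$, so by \eqref{eq:lsi} mass escapes from it at rate at least of order $L$. There is only one unit of mass
available to cross the level $\alpha$. This suggests, correctly, that
\begin{equation}\label{eq:avg}
\int_0^\infty\mu(P_sf>\alpha)\,ds\lesssim\frac1{\alpha L}\,.
\end{equation}
The difficulty is that the whole integral could come from a time interval of length $1/L$.

To exclude this we let time be complex. With $p=1+1/M$ we have $\|f\|_p=O(1)$, and $P_z$ contracts
$L^p$ in a sector of angle $1/\sqrt M$. One therefore expects $P_sf$ to vary little over intervals of length
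$1/\sqrt M$. A norm estimate does not give this to the required accuracy, because the level $\alpha$ carries only a
small part of the norm. We prove instead that \eqref{eq:avg} itself holds on every ray of the sector, with
the indicator replaced by $\log_+|P_zf/\alpha|$.

For each $x$, the function $z\mapsto\log_+|P_zf(x)/\alpha|$ is subharmonic. If it is at least $1$ at a
single real time, then its average over a disc of radius about $1/\sqrt M$ is at least $1$. Each point $x$ at which the
maximal function is large thus contributes about $1/\sqrt M$ to the integral along an average ray. The measure of
such points is then $O(\sqrt M/(\alpha L))$.

\subsection{Formal preliminaries}\label{sec:prelim}

We work in complex $L^2(\mu)$, with $\langle u,v\rangle=\int u\bar v\,d\mu$. Write $P_t=e^{-tA}$ with
$A\ge0$ self-adjoint, and define $P_z=e^{-zA}$ for $\Re z>0$. For $\e>0$, let $\pi_\e$ be the symmetric probability
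measure on $\Omega^2$ given by $\pi_\e(E\times F)=\langle P_\e\1_E,\1_F\rangle$. Then
\begin{equation}\label{eq:pair}
\langle u-P_\e u,v\rangle=\frac12\int\bigl(u(x)-u(y)\bigr)\overline{\bigl(v(x)-v(y)\bigr)}\,d\pi_\e(x,y)\,,
\end{equation}
and $\cE(u)=\lim_{\e\downarrow0}\e^{-1}\langle u-P_\e u,u\rangle\in[0,\infty]$ for every $u\in L^2(\mu)$.

The next lemma is due to Stein \cite[Ch.~III]{Stein}; the appendix recalls its proof. We always use
the versions it provides.

\begin{lemma}\label{lem:version}
For $g\in L^2(\mu)$, one can choose versions of $P_zg$, jointly measurable in $(z,x)$, such that
$z\mapsto P_zg(x)$ is holomorphic on $\{\Re z>0\}$ for every $x$.
\end{lemma}

The logarithmic Sobolev inequality will be used only through the following standard consequence.

\begin{fact}\label{fact:small}
If $g\ge0$ and $\mu(g\ne0)\le\delta$, then $\cE(g)\ge\frac\rho2\log(1/\delta)\,\|g\|_2^2$.
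\end{fact}

Indeed, when $\|g\|_2=1$, Jensen's inequality for the measure $g^2d\mu$ gives
$-\Ent(g^2)\le\log\mu(g\ne0)$.

\subsection{Proof of the main theorem}\label{sec:proof}

The main step is a weak type estimate in $L^p$ that gains a logarithm and has the right behavior as
$p\downarrow1$.

\begin{lemma}\label{lem:key}
Assume \eqref{eq:lsi}. Let $1<p\le2$ and $0<m<\frac18$, and let $g\in L^2(\mu)$ satisfy $\int|g|^p\,d\mu\le m$. Then for all
$t>0$,
\[
\mu(P_t^*g>e)\le\frac{30\,m}{\rho t\,\sqrt{p-1}\,\log\frac1{8m}}\,.
\]
\end{lemma}

Let $f\ge0$ satisfy $\int f\,d\mu\le1$, and let $\alpha\ge e^{13}$. For $j\ge1$, define
\[
f_j:=f\,\1_{\{f>\alpha/2,\ 2^{j-1}<\log f\le2^j\}}\,,\qquad w_j:=\int f_j\,d\mu\,,\qquad
\Sigma:=\sum_{j\ge1}2^{j/4}\sqrt{w_j}\,.
\]
We claim that
\begin{equation}\label{eq:master}
\mu(P_t^*f>\alpha)\le\frac{4000}{\rho t}\cdot\frac{\Sigma^2}{\alpha\log\alpha}\,.
\end{equation}

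We may assume that $0<\Sigma<\infty$ and discard the indices with $w_j=0$. Put
\[
b_j:=\frac{2^{j/4}\sqrt{w_j}}{\Sigma}\,,\qquad\lambda_j:=\frac\alpha6\bigl(b_j+w_j+2^{-j}\bigr)\,,\qquad
g_j:=\frac{ef_j}{\lambda_j}\,.
\]
Since $\sum_j\lambda_j\le\alpha/2$ and $f\le\alpha/2+\sum_jf_j$, we have
\begin{equation}\label{eq:union}
\mu(P_t^*f>\alpha)\le\sum_j\mu(P_t^*g_j>e)\,.
\end{equation}
Let $p_j=1+2^{-j}$. From $\lambda_j\ge e2^{-j}$ we get $g_j\le2^je^{2^j}$, so $g_j^{p_j-1}\le e\sqrt2<4$. Hence
\[
\int g_j^{p_j}\,d\mu\le\frac{4ew_j}{\lambda_j}\le\frac{66}\alpha\min\Bigl(1,\frac{w_j}{b_j}\Bigr)=:m_j\,.
\]
As $\alpha\ge e^{13}$, we have $8m_j\le\alpha^{-1/2}$. Lemma~\ref{lem:key} therefore bounds the $j$th term of
\eqref{eq:union} by
\[
\frac{3960}{\rho t\,\alpha\log\alpha}\cdot\frac{2^{j/2}w_j}{b_j}\,.
\]
Since $\sum_j2^{j/2}w_j/b_j=\Sigma^2$, this proves \eqref{eq:master}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
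The function $x\log x-x+1$ is non-negative, and it is at least $\frac12x\log x$ for $x\ge e^2$. Thus
$2^{j-1}w_j\le2H(f)$. Summing two geometric series,
\[
\Sigma\le\sum_{j\in\mathbb Z}2^{j/4}\min\Bigl(1,\,2\sqrt{H(f)2^{-j}}\Bigr)\le C\,H(f)^{1/4}\,.
\]
Now apply \eqref{eq:master}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:zyg}]
Write $L=\log\alpha$ and note that $w_j\le2^{-a(j-1)}N_a(f)$. Suppose that $a>\frac12$. Since $w_j=0$ unless
$2^j\ge L/2$, we get $\Sigma^2\le C_aN_a(f)L^{1/2-a}$, and \eqref{eq:master} gives the result.

Suppose that $a<\frac12$, and let $f'=f\1_{\{\log f\le L^2\}}$. By Markov's inequality,
\[
\mu\bigl(P_t(f-f')>\alpha/2\bigr)\le\frac{2N_a(f)}{\alpha L^{2a}}\,.
\]
Apply \eqref{eq:master} to $f'$ at level $\alpha/2$. Only indices with $2^{j-1}<L^2$ contribute, so
$\Sigma^2\le C_aN_a(f)L^{1-2a}$. Adding the two estimates completes the proof.
\end{proof}

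\section{Dissipation along complex rays}\label{sec:rays}

Section~\ref{sec:functional} introduces a convex functional that decreases along every ray of a
sector. In Section~\ref{sec:energy} we bound the time that the flow spends above a given level, and
Section~\ref{sec:subh} proves Lemma~\ref{lem:key}. Section~\ref{sec:matrix} treats matrices.

\subsection{The functional}\label{sec:functional}

Fix $p\in(1,2]$ and put $\theta_p:=\sqrt{p-1}\le1$. For $r\ge0$ and $w\in\CC$, define
\[
\psi(r):=\min(r,r^{p-1})\,,\qquad\Psi(r):=\int_0^r\psi\,,\qquad J(w):=\psi(|w|)\frac w{|w|}\,,\qquad
\chi(r):=\bigl(\min(r,1)-\tfrac12\bigr)_+\,,
\]
with $J(0)=0$. The map $J$ is Lipschitz and is the gradient of $w\mapsto\Psi(|w|)$. Also,
$\Psi(r)\le r^p$ and $\Psi(\frac12)=\frac18$. Because $\Psi$ is quadratic below $1$, the right side of the next
inequality does not degenerate as $p\downarrow1$.

\begin{lemma}\label{lem:two}
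For all $a,b\in\CC$ and $|\theta|\le\theta_p$,
\[
\Re\Bigl[e^{i\theta}(a-b)\,\overline{\bigl(J(a)-J(b)\bigr)}\Bigr]\ge\frac12\bigl(\chi(|a|)-\chi(|b|)\bigr)^2\,.
\]
\end{lemma}

\begin{proof}
We have $\cos\theta\ge\frac12$ and $|\sin\theta|\le\sqrt{p-1}$. Assume $\xi:=a-b\ne0$ and let $w_s=b+s\xi$. The left
side equals $\int_0^1q(s)\,ds$, where
\[
q(s):=\Re\Bigl[e^{i\theta}\xi\,\overline{\tfrac{d}{ds}J(w_s)}\Bigr]\,.
\]
There are at most two values of $s$ with $|w_s|=1$. If $|w_s|<1$, then $q(s)=|\xi|^2\cos\theta\ge\frac12|\xi|^2$.
If $|w_s|>1$, write $\xi=(x+iy)w_s/|w_s|$ with $x,y\in\RR$. Then
$\frac d{ds}J(w_s)=|w_s|^{p-2}\bigl((p-1)x+iy\bigr)w_s/|w_s|$, and so
\[
|w_s|^{2-p}q(s)=\bigl((p-1)x^2+y^2\bigr)\cos\theta+(2-p)xy\sin\theta
\ge\frac{(p-1)x^2+y^2}2-\sqrt{p-1}\,|xy|\ge0\,.
\]
Let $\ell\le1$ be the length of $\{s\in[0,1]:|w_s|<1\}$. We have shown that $\int_0^1q\ge\frac12\ell|\xi|^2$.
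Since $\chi$ is $1$-Lipschitz and constant on $[1,\infty)$, we also have $|\chi(|a|)-\chi(|b|)|\le\ell|\xi|$.
\end{proof}

\subsection{Energy and occupation times}\label{sec:energy}

\begin{lemma}\label{lem:ray}
Under the assumptions of Lemma~\ref{lem:key}, for every $|\theta|\le\theta_p$,
\[
\int_0^\infty\!\!\int\log_+\bigl|P_{re^{i\theta}}g\bigr|\,d\mu\,dr\le\frac{16\,m}{\rho\log\frac1{8m}}\,.
\]
\end{lemma}

\begin{proof}
Let $u$ be in the domain of $A$. Apply \eqref{eq:pair} with $v=J(u)$, use Lemma~\ref{lem:two} under the
integral, divide by $\e$, and let $\e\downarrow0$. This yields
\begin{equation}\label{eq:diss}
\Re\bigl[e^{i\theta}\langle Au,J(u)\rangle\bigr]\ge\tfrac12\,\cE\bigl(\chi(|u|)\bigr)\,.
\end{equation}

Put $u_r:=P_{re^{i\theta}}g$. By the spectral theorem, $r\mapsto u_r$ is continuous in $L^2$ on $[0,\infty)$ and
continuously differentiable on $(0,\infty)$, with derivative $-e^{i\theta}Au_r$. Since $J$ is Lipschitz, the functional
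$u\mapsto\int\Psi(|u|)\,d\mu$ is continuously differentiable on $L^2$, with gradient $J(u)$. Thus
$I(r):=\int\Psi(|u_r|)\,d\mu$ satisfies
\[
I(0)\le m\,,\qquad I'(r)=-\Re\bigl[e^{i\theta}\langle Au_r,J(u_r)\rangle\bigr]\le-\tfrac12\,\cE\bigl(\chi(|u_r|)\bigr)\,.
\]
In particular $I(r)\le m$, so that $\mu(|u_r|>\frac12)\le8m$. The function $\chi(|u_r|)$ vanishes outside this set and
equals $\frac12$ on $\{|u_r|>1\}$. Fact~\ref{fact:small} now gives
\[
-I'(r)\ge\frac\rho{16}\,\log\frac1{8m}\cdot\mu(|u_r|>1)\,,
\]
and we integrate over $r$, using $I\ge0$.

For $\kappa\ge1$, the same reasoning applies to $g/\kappa$, with $m/\kappa$ in place of $m$. Therefore
\[
\int_0^\infty\mu(|u_r|>\kappa)\,dr\le\frac1\kappa\cdot\frac{16\,m}{\rho\log\frac1{8m}}\qquad\forall\kappa\ge1\,.
\]
Integrating against $d\kappa/\kappa$ over $[1,\infty)$ proves the lemma.
\end{proof}

\subsection{From the sector to the supremum}\label{sec:subh}

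\begin{proof}[Proof of Lemma~\ref{lem:key}]
Let $F\ge0$ be subharmonic on $\{\Re z>0\}$, and let $s\ge t$. The closed disc with center $s$ and radius
$s\sin\theta_p$ lies in the set $\{|\arg z|\le\theta_p,\ 0<|z|\le2s\}$. In polar coordinates, the sub-mean value
inequality on this disc gives
\begin{equation}\label{eq:mean}
F(s)\le\frac{2}{\pi t\sin^2\theta_p}\int_{-\theta_p}^{\theta_p}\int_0^\infty F(re^{i\theta})\,dr\,d\theta\,.
\end{equation}
The right side does not depend on $s$.

By Lemma~\ref{lem:version}, we may take $F(z)=\log_+|P_zg(x)|$. Then the right side of \eqref{eq:mean} is at least $1$ for
almost every $x$ with $P_t^*g(x)>e$. Integrating in $x$ and using Lemma~\ref{lem:ray},
\[
\mu(P_t^*g>e)\le\frac{4\theta_p}{\pi t\sin^2\theta_p}\cdot\frac{16\,m}{\rho\log\frac1{8m}}\,.
\]
It remains to note that $\sin\theta_p\ge\theta_p\sin1$ and $64/(\pi\sin^21)<30$.
\end{proof}

\subsection{The matrix case}\label{sec:matrix}

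Three steps above used the points of $\Omega$: the dissipation inequality \eqref{eq:diss}, subharmonicity, and the
union bound. We replace each of them. The first is reduced to Lemma~\ref{lem:two} in the way Kriegler
\cite{Kriegler} treats the angle of analyticity on non-commutative $L^p$.

\begin{proof}[Proof of Theorem~\ref{thm:quantum}]
Write a matrix $u$ as $u=\sum_{j=1}^ds_jv_j$, where $s_j\ge0$ and $v_j=a_jb_j^*$ for orthonormal bases
$\{a_j\}$ and $\{b_j\}$. Define $J(u):=\sum_j\psi(s_j)v_j$. The functional $u\mapsto\tau(\Psi(|u|))$ is continuously
differentiable with gradient $J(u)$. This is the usual formula for the derivative of a trace function, applied to
the even $C^1$ function $\Psi(|\cdot|)$ and the Hermitian matrix
$\left(\begin{smallmatrix}0&u\\u^*&0\end{smallmatrix}\right)$.

Fix $\e>0$ and set
\[
c_{jk}:=\tau(v_j^*P_\e v_k)\,,\qquad\ell_{jk}:=\tau\bigl(a_ja_j^*P_\e(a_ka_k^*)\bigr)\,,\qquad
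r_{jk}:=\tau\bigl(b_jb_j^*P_\e(b_kb_k^*)\bigr)\,.
\]
Since $P_\e$ is self-adjoint, positive, and unital, we have $c_{kj}=\overline{c_{jk}}$, and the matrices $(\ell_{jk})$ and $(r_{jk})$
are symmetric with non-negative entries and row sums $1/d$. In terms of a Kraus decomposition
$P_\e x=\sum_iK_ixK_i^*$,
\[
c_{jk}=\frac1d\sum_i(a_j^*K_ia_k)\overline{(b_j^*K_ib_k)}\,,\qquad
\ell_{jk}=\frac1d\sum_i|a_j^*K_ia_k|^2\,,\qquad r_{jk}=\frac1d\sum_i|b_j^*K_ib_k|^2\,.
\]
Hence $|c_{jk}|\le\pi_{jk}:=\frac12(\ell_{jk}+r_{jk})$. We can therefore write $c_{jk}=\pi_{jk}\E\,\omega_{jk}$, where
$\omega_{jk}$ is a random complex number of modulus one. Symmetrizing in $j$ and $k$,
\begin{align*}
\langle u-P_\e u,J(u)\rangle&=\sum_{j,k}\bigl(\pi_{jk}s_j-c_{jk}s_k\bigr)\psi(s_j)\\
&=\frac12\sum_{j,k}\pi_{jk}\,\E\Bigl[(s_j-\omega_{jk}s_k)\overline{\bigl(J(s_j)-J(\omega_{jk}s_k)\bigr)}\Bigr]\,.
\end{align*}
By Lemma~\ref{lem:two}, for $|\theta|\le\theta_p$,
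\[
\Re\bigl[e^{i\theta}\langle u-P_\e u,J(u)\rangle\bigr]\ge\frac18\sum_{j,k}(\ell_{jk}+r_{jk})\bigl(\chi(s_j)-\chi(s_k)\bigr)^2\,.
\]
For $x=\chi(|u|)=\sum_j\chi(s_j)b_jb_j^*$, we have
$\langle x-P_\e x,x\rangle=\frac12\sum_{j,k}r_{jk}(\chi(s_j)-\chi(s_k))^2$. The same holds for $\chi(|u^*|)$ with $\ell_{jk}$
in place of $r_{jk}$. Dividing by $\e$ and letting $\e\downarrow0$ gives
\[
\Re\bigl[e^{i\theta}\langle Au,J(u)\rangle\bigr]\ge\tfrac14\,\cE\bigl(\chi(|u|)\bigr)+\tfrac14\,\cE\bigl(\chi(|u^*|)\bigr)\,.
\]
Fact~\ref{fact:small} holds for $g\succeq0$ of rank at most $\delta d$, by Jensen's inequality for its eigenvalues.
The matrices $|u|$ and $|u^*|$ have the same eigenvalues. So the proof of Lemma~\ref{lem:ray} applies with the same constants, and gives
\[
\int_0^\infty F(re^{i\theta})\,dr\le\frac{16\,m}{\rho\log\frac1{8m}}\,,\qquad\text{where }F(z):=\tau\bigl(\log_+|P_zg|\bigr)\,.
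\]

The operator norm of the exterior power $\wedge^ku$ is the product of the $k$ largest singular values of $u$. Thus
$F(z)=\frac1d\max_{0\le k\le d}\log\|\wedge^kP_zg\|$, which is subharmonic. Since
$\tau(\1_{(e,\infty)}(|P_tg|))\le F(t)$, inequality \eqref{eq:mean} yields Lemma~\ref{lem:key} at the fixed time $t$.

Finally, define the pieces $f_j$ and $f'$ of Section~\ref{sec:proof} by spectral calculus. For Hermitian matrices
$x_j$, the min-max principle shows that the number of eigenvalues of $\sum_jx_j$ above $\sum_j\lambda_j$ is at most
the sum over $j$ of the number of eigenvalues of $x_j$ above $\lambda_j$. This replaces the union bounds. The other
steps of Section~\ref{sec:proof} are Markov's inequality and computations with the eigenvalues of $f$, and they are unchanged.
\end{proof}

\section{Sharpness}\label{sec:examples}

\subsection{A fast clock}

Our chain descends from level about $M$ to level $L$ at speed about $M$, so its arrival time is determined
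up to $1/\sqrt M$. It then slows down to speed about $L$. At the expected arrival time, it is spread over only
$O(1+L/\sqrt M)$ levels with constant probability.

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(i)]
Let $\kappa=(1-1/e)^{-1}$ and $\mu(k)=e^{-k}/\kappa$ on $\{0,1,2,\dots\}$. For $k\ge1$, put $d_k=M_j$ if $L_j<k\le4M_j$
for some $j$, and $d_k=k$ otherwise. Let $\{X_s\}$ jump from $k$ to $k-1$ at rate $d_k$, and from $k-1$ to $k$ at rate
$d_k/e$. Since $\sum_k1/(\mu(k)d_k)=\infty$, the chain is recurrent and does not explode. It is reversible with respect to $\mu$.

By Miclo's criterion \cite{Miclo}, a birth-and-death chain with $\mu(0)\ge\frac12$ satisfies \eqref{eq:lsi} with $1/\rho$
at most a universal multiple of
\[
\sup_{n\ge1}\ \mu([n,\infty))\log\frac1{\mu([n,\infty))}\ \sum_{k=1}^n\frac1{\mu(k)d_k}\,.
\]
As $d_k\ge k/4$, this is at most $\sup_n4\kappa ne^{-n}\sum_{k\le n}e^k/k$, a finite universal constant.

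Fix a large $j$ and write $L=L_j$, $M=M_j$. Then $d_k\le L$ for $k\le L$ and $d_k\ge M$ for $k>L$. Let $T_k$ be the
passage time from $k$ to $k-1$. During this passage, the expected time spent at $i\ge k$ is
$\mu(i)/(\mu(k)d_k)$. Hence $\E T_k=\kappa/d_k$. By the Markov property, for $k>L$,
\[
\E T_k^2=2\sum_{i\ge k}\frac{\mu(i)}{\mu(k)d_k}\sum_{l=k}^i\E T_l\le\frac{2\kappa}{M^2}\sum_{n\ge0}(n+1)e^{-n}
=\frac{2\kappa^3}{M^2}\le\frac8{M^2}\,.
\]

Start the chain at $N=L+\lfloor(M-8\sqrt M)/\kappa\rfloor\le2M$, and let $T$ be the hitting time of $L$. This is a sum of
at most $M$ independent passage times, each of mean $\kappa/M$. So $\operatorname{Var}T\le8/M$ and
$8/\sqrt M\le1-\E T\le9/\sqrt M$. By Chebyshev's inequality,
\[
\pr\bigl(0\le1-T\le17/\sqrt M\bigr)\ge\tfrac78\,.
\]

Now consider the chain started at $L$, at a time $s\le17/\sqrt M$. Reversibility gives
$\pr_L(X_s=k)\le\mu(k)/\mu(L)$, so $\pr_L(X_s\ge L+3)\le\kappa e^{-3}<\frac1{10}$. The expected number of downward jumps
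from states $k\le L$ up to time $s$ is at most $Ls$, so $\pr_L(X_s<L-170L/\sqrt M)\le\frac1{10}$. The strong Markov property
at $T$ then yields
\[
\pr_N\bigl(L-170L/\sqrt M\le X_1\le L+2\bigr)\ge\tfrac7{10}\,.
\]
Hence some $k=L+O(\sqrt L)$ satisfies $q:=\pr_N(X_1=k)\ge\frac1{250}\min(1,\sqrt M/L)$.

Take $f_j=\1_{\{N\}}/\mu(N)\le e^{3M}$ and $\alpha_j=q/(2\mu(k))$. Then $\log\alpha_j=L+O(\sqrt L)$. By reversibility,
$P_1f_j(k)=2\alpha_j$, and so $\alpha_j\,\mu(P_1f_j>\alpha_j)\ge q/2$.
\end{proof}

\subsection{A convolution semigroup on the Cantor group}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(ii)]
Partition the coordinates of $\{-1,1\}^{\mathbb N}$ into blocks, with $m_L=\lceil e^L\rceil$ blocks of size $3L$ for each
integer $L\ge1$. Independently, resample each block of size $3L$ uniformly at rate $L$. This defines a symmetric convolution
semigroup.

For the uniform measure on $q\ge3$ points, one has $\Ent(g^2)\le\frac{\log(q-1)}{1-2/q}\operatorname{Var}(g)$
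\cite[Theorem~A.1]{DS}. With $q=8^L$ the constant is at most $3L$. Each block therefore satisfies \eqref{eq:lsi} with
$\rho=\frac23$, and by tensorization so does the product.

Fix $L$, write $m=m_L$, and call a block of size $3L$ {\em trivial} if all its coordinates equal $1$. Let $f$ be the
normalized indicator of the event that all $m$ such blocks are trivial. Let $B$ be the event that exactly one
of them is trivial. Then $\mu(B)=\frac mq(1-\frac1q)^{m-1}$, and on $B$ the function $P_1f$ takes the constant value
\[
v=(1-e^{-L})^{m-1}\bigl(1-e^{-L}+e^{-L}q\bigr)\,.
\]
As $L\to\infty$, we have $v\to\infty$ and $v\,\mu(B)\to1/e$. Take $\alpha=v-1$.
\end{proof}

\appendix

\section{Proof of Lemma \ref{lem:version}}

\begin{proof}
By the spectral theorem, $z\mapsto P_zg$ is a holomorphic map from $\{\Re z>0\}$ to $L^2(\mu)$. Cover the half-plane
by countably many open discs whose closures it contains. On such a disc, with center $z_0$ and radius $r$, we have
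$P_zg=\sum_k(z-z_0)^kg_k$ with $\sum_kr^k\|g_k\|_2<\infty$. Hence $\sum_kr^k|g_k(x)|<\infty$ for almost every $x$, and the series
defines a jointly measurable version that is holomorphic on the disc.

Outside a single null set, the versions from any two discs agree at all rational points of their intersection, and
so agree on the whole intersection. Set $P_zg(x)=0$ on that null set.
\end{proof}

\end{document}
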